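\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hp}{H_{\mathrm{par}}}

\title{GALOIS LATTICES AND LIMITS OF CRYSTALLINE LATTICES IN RANK THREE}
\author{Claude}
\date{Autonomous unpublished manuscript}

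\begin{document}

\begin{abstract}
Let $p$ be any prime. We determine which rank three Galois lattices over $\Qp$ are congruent, modulo every power of $p$, to crystalline lattices of rank three, with no bound on the Hodge--Tate weights. Under a non-Liouville hypothesis on exponents, they are the lattices whose $(\varphi,\Gamma)$-module has an invariant basis on Dwork's generic disc. We also construct an analytic family of lattices in which these limits form a perfectoid curve.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $p$ be a prime and $G=\operatorname{Gal}(\Qbar/\Qp)$. By a \emph{lattice} we mean a finite free module over the integers of a finite extension of $\Qp$, with a continuous linear action of $G$. Integral $p$-adic Hodge theory describes the lattices in crystalline and semi-stable representations by modules with Frobenius and monodromy. For Hodge--Tate weights in $\{0,\dots,p-2\}$ this is Breuil's conjecture on strongly divisible lattices \cite{Bre02}, proved by Liu \cite{Liu08}. Gao \cite{Gao1} settled the unipotent case of weight $p-1$. Kisin's modules \cite{Kis06} and prismatic $F$-crystals \cite{BS} handle any fixed range of weights.

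A basic purpose of these theories is to control congruences. Call a lattice $T$ a \emph{crystalline limit} if for every $n$ there is a crystalline lattice $T_n$ of the same rank with $T_n/p^n\simeq T/p^n$, after a finite extension of coefficients. If the weights of the $T_n$ stay bounded, then $T$ is crystalline. This was conjectured by Fontaine and proved in \cite{Ber04} and \cite{Liu07}; see \cite{Gao2} for slowly growing weights.

Without a bound on the weights, the problem is to find the $p$-adic closure of the crystalline points of a deformation space. Their Zariski closure is the whole space \cite{Che,BIP}. Convergent sequences of representations were studied in \cite{BCKL}, and Coleman and Stein \cite{CS} investigated the analogous question for modular forms. Chitrao, Ghate and Yasuda \cite{CGY} wrote irreducible two-dimensional semi-stable representations as limits of crystalline ones, inside a space of trianguline representations.

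We call $T$ \emph{solvable} if its $(\varphi,\Gamma)$-module has, on Dwork's generic discs, a basis fixed by $1+p\Zp$ (Definition \ref{solv}). We propose the following answer.

\begin{conj}
A lattice is a crystalline limit if and only if it is solvable.
\end{conj}

A solvable lattice has \emph{exponents} in the sense of Christol and Mebkhout. We need the usual hypothesis that their differences are non-Liouville (Definition \ref{NL}). It holds for algebraic exponents, and for Haar-almost all exponents.

\begin{thmA}
In every rank, a crystalline limit is solvable. A solvable lattice of rank three with non-Liouville exponents is a crystalline limit.
\end{thmA}

There is no hypothesis on $p$, on the residual representation or on the Sen weights, and $T$ need not be trianguline or Hodge--Tate. The Conjecture remains open in rank at least four and for Liouville exponents; Remark \ref{higher} shows where the proof stops.

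We will see that such a lattice comes from a Fuchsian equation on $\PP^1-\{0,1,\infty\}$. In rank at most two, the equation is solvable as soon as its exponents lie in $\Zp$. Rank three is the first case with accessory parameters. Deciding which of their values give solvable equations is Dwork's accessory parameter problem (see \cite{Beu}), and the answer can be far from rigid analytic.

\begin{thmB}
Let $p\equiv2\pmod 3$. There is an analytic family of rank three lattices $T_b$ over a two-dimensional ball $B$ such that
\[\mathcal K=\{b\in B(\mathbb C_p): T_b\text{ is a crystalline limit}\}\]
is an open subgroup of the $\mathbb C_p$-points of the perfectoid universal cover of a supersingular formal group. A linear form maps $\mathcal K$ onto a neighbourhood of $0$ in $\mathbb C_p$, with profinite fibres. The only point of $\mathcal K$ defined over $\Qbar$ is $0$.
\end{thmB}

The strategy for Theorem A is as follows. Crystalline lattices correspond to equations with trivial monodromy. For well-chosen large integer exponents, trivial monodromy is a single condition on the accessory parameters (Lemma \ref{mono}). Suppose this condition has no solution near the given equation. A non-archimedean form of Rouch\'e's theorem then produces a solvable family that is one dimension too large. This is impossible, because solvable families are isotropic for the symplectic form on the moduli of connections (Proposition \ref{iso}).

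Several ideas come from elsewhere. The differential equation of a Galois representation is due to Berger \cite{Ber02}, and our $(\varphi,\nabla)$-modules are modelled on those of \cite{Kis06}. Lemma \ref{transfer} is a form of Christol's transfer theorem \cite[Ch.~V]{DGS}. Proposition \ref{cont} adapts \cite[Lemma 6.1.1]{Ked05} and \cite{KL}. The isotropy statement is an analogue of Laumon's theorem on the nilpotent cone \cite{Lau}. The choice of exponents imitates the interlacing condition of \cite{BH}. Theorem B uses the description of rank one isocrystals inside the universal extension, for which see \cite{Kat}.

Section 1 collects facts on radii of convergence. Section 2 passes between lattices and differential modules on one annulus. Section 3 studies Fuchsian connections and states the Main Theorem. Section 4 proves it, and then Theorem B.

\medskip
\noindent\textbf{Notations.} We write $C=\mathbb C_p$, $|p|=1/p$ and $\omega=|p|^{1/(p-1)}$. The letter $L$ denotes a finite extension of $\Qp$, and $\Omega$ a complete extension. The norm of a matrix is the largest norm of an entry. A \emph{frame} is a basis of a vector bundle. The \emph{exponents} of a logarithmic pole are the eigenvalues of the residue. The letter $c$ denotes varying positive constants.

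\section{Review of $p$-adic differential equations}

\subsection{Radii of convergence}
Consider a connection of rank $d$ on the circle $|w|=\rho$. Put $\partial=\nabla_{d/dw}$ and $\vartheta=w\partial$. Let $G_k$ be the matrix of $\partial^k/k!$ in some frame, so that $w^kG_k$ is the matrix of $\binom{\vartheta}{k}$. Set
\[f_k(\rho)=\frac1k\log\max_{i\le k}|G_i|_\rho\,\rho^i,\qquad f(\rho)=\lim_k f_k(\rho)\ge0.\]
The solutions at a generic point converge on the disc of radius $\rho e^{-f}$. The connection is \emph{solvable} at $\rho$ if $f(\rho)=0$. For $k\geq2$ we have
\begin{equation}\label{unif}
|f-f_k|\le c\,\frac{\log k}{k},
\end{equation}
where $c$ depends only on $p$, $d$ and a bound for $\rho|G_1|_\rho$. One inequality follows from the Dwork--Robba bound $|G_i|_\rho\,\rho^ie^{-if}\le c\,i^{d-1}$ \cite[IV.3]{DGS}. The other follows by iterating $\partial^k/k!$, since $|k!^j/(jk)!|\le(pk)^j$.

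Thus $f$ is continuous in $\rho$, and uniformly continuous in $G_1$ on bounded sets. It is continuous on the Berkovich space of parameters of an analytic family. On an annulus it is convex in $\log\rho$. The maximum principle shows that solvability at the boundary of a disc passes to the interior, even with a logarithmic pole at the centre. In that case the exponents lie in $\Zp$, because their binomial coefficients grow subexponentially.

For two nearby maps $w_1,w_2$, we call $\sum_k(w_2-w_1)^k\partial^k/k!$ \emph{parallel transport}.

\begin{lemma}\label{transfer}
Consider a connection on $|w|\le R$ with a logarithmic pole at $0$ and integer exponents. Make the residue a nilpotent matrix $N$ by shearing. If $N^\beta=0$, then $f(\rho)=0$ for $\rho<Re^{-\beta f(R)}$.
\end{lemma}

\begin{proof}
There is a formal matrix $U=\sum U_jw^j$ with $U_0=1$ and $\vartheta U=UN$. Write $1=\sum_jw^jUV_j$ with $V_j$ constant and $V_0=1$. The polynomial $Q(X)=\binom{X-1}{k-1}^\beta$ kills $j+N$ for $0<j<k$. Hence $Q(\vartheta)1\equiv UQ(N)\pmod{w^k}$. Also $|Q(N)^{-1}|\le ck^{\beta-1}$. Since $Q$ is integer-valued, it is a $\Z$-linear combination of the $\binom Xi$ with $i\le\beta k$. Therefore
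\[|U_{k-1}|R^{k-1}\le ck^{\beta-1}e^{\beta kf_{\beta k}(R)}.\]
So $U$ converges for $|w|<Re^{-\beta f(R)}$. At such radii the connection is generically isomorphic to $d+N\,dw/w$, which is solvable.
\end{proof}

\subsection{Three singular points}
Let $\Sigma=\{0,1,\infty\}$, with local coordinates $w_0=x$, $w_1=x-1$, $w_\infty=1/x$. A \emph{Fuchsian connection} is a vector bundle $\E$ on $\PP^1$ with a connection having logarithmic poles on $\Sigma$. Let $\xi$ be the Gauss point and $\xi_z(h)$ the point $|w_z|=e^{-h}$. These points form a \emph{tripod}. We call $\E$ \emph{solvable} if $f(\xi)=0$; then $f$ vanishes on the whole tripod.

\begin{lemma}\label{tripod}
Suppose that $f(\xi_z(h))=0$ for all $h>\beta_zf(\xi)$ and all $z\in\Sigma$, where $\sum_z1/\beta_z>1$. Then $\E$ is solvable.

If the exponents at $z$ lie in $\Zp$, the hypothesis at $z$ holds with $\beta_z=d$. In particular, if $d\le2$ and all exponents lie in $\Zp$, then $\E$ is solvable.
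\end{lemma}

\begin{proof}
A rational function $g$ with poles in $\Sigma$ satisfies $3\log|g|_\xi\le\sum_z\log|g|_{\xi_z(h)}$, as one checks on linear factors. Apply this to the $G_i$ for the coordinate $x$, in which the three radii are $e^{-h},e^{-h},e^h$. We get
\[3f(\xi)\le h+\sum_zf(\xi_z(h)).\]
If $f(\xi)>0$, convexity gives $f(\xi_z(h))\le f(\xi)-h/\beta_z$ for small $h>0$. This is a contradiction.

For the second assertion, perturb the residue slightly so that its eigenvalues become integers. Then use Lemma \ref{transfer} and the continuity of $f$.
\end{proof}

\section{$(\varphi,\Gamma)$-modules and $(\varphi,\nabla)$-modules}

\subsection{Solvable lattices}
Let $Y_r=\{r\le|\pi|<1\}$, $q=1+\pi$ and $t=\log q$. The operator $\varphi$ and the group $\Gamma=\Zp^\times$ act by $q\mapsto q^p$ and $q\mapsto q^\gamma$. The $(\varphi,\Gamma)$-module $D(T)$ of $T[1/p]$ over the Robba ring is a $\Gamma$-equivariant bundle on some $Y_r$. The Lie algebra of $\Gamma$ lifts $tq\,d/dq$. This gives a connection with logarithmic poles at $q\in\mu_{p^\infty}$. By \cite[Th\'eor\`eme 3.6]{Ber02}, $T$ is crystalline if and only if $D(T)[1/t]^\Gamma$ has full dimension.

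The \emph{generic disc} $\mathbb D_\rho$ is $\{|\pi-\tau|<\rho\}$, where $\tau$ is a generic point of radius $\rho$ in a large field. It is stable under $\Gamma_1=1+p\Zp$.

\begin{defn}\label{solv}
$T$ is \emph{solvable} if, for all $\rho$ close to $1$, the bundle $D(T)$ has a $\Gamma_1$-invariant frame on $\mathbb D_\rho$.
\end{defn}

A representation over $\OO_C$ is a point of a framed deformation space. So this definition, that of a crystalline limit, and the next proposition also apply to it.

\begin{prop}\label{nec}
A crystalline limit is solvable.
\end{prop}

\begin{proof}
After choosing bases, $T_n\to T$ inside an affinoid $X$ of the framed deformation space. By \cite[Th\'eor\`eme 4.2.9]{BC}, the $D(T_n)$ and $D(T)$ are fibres of one bundle on some $X\times Y_r$.

The space $D(T_n)[1/t]^\Gamma$ is already defined on $Y_r$. Indeed, its product with a power of $t$ is a finite-dimensional subspace of $D(T_n)$ on which $\varphi$ is bijective. The left inverse $\psi$ of $\varphi$ takes sections on $Y_s$ to sections on $Y_{\max(r,s^p)}$, and we apply it repeatedly.

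So for $\rho\ge r$, the horizontal frame of $D(T_n)$ on $\mathbb D_\rho$, normalised at $\tau$, is $\Gamma_1$-invariant. The connection matrices converge. The Dwork--Robba bound is uniform in $n$, so these frames converge on closed subdiscs. Their limit is an invariant frame of $D(T)$.
\end{proof}

\subsection{Descent to one annulus}
Let $\Delta$ be the torsion subgroup of $\Gamma$ and $u=\prod_{\delta\in\Delta}(q^\delta-1)$. Then $\Zp[\![\pi]\!]^\Delta=\Zp[\![u]\!]$, and $u$ is $\pi^{\#\Delta}$ times a unit. The roots of unity of order $p$ (of order $4$ if $p=2$) lie on a circle $|\pi|=\rho_0$ and map to $u=p$.

Put $\sigma(u)=u^p$ and $\theta=\nabla_{u\,d/du}$. Fix $\omega^p<r_1<r_2<|p|$, and let
\[S=\{r_1\le|u|\le r_2\},\qquad S'=\sigma^{-1}(S),\qquad P=\{r_1\le|u|\le r_2^{1/p}\}.\]

\begin{defn}
A \emph{$(\varphi,\nabla)$-module} is a free module $M$ on $P$, with a connection having a logarithmic pole at $u=p$, and a horizontal isomorphism $F:\sigma^*(M|_S)\to M|_{S'}$. It is \emph{solvable} if $f=0$ at every radius of $P$.
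\end{defn}

We measure closeness of such modules by the matrices of $(u-p)\theta$ and $F$. Suppose that $M$ is close enough to a solvable module. We build a $(\varphi,\Gamma)$-module $D(M)$ from it.

The function $\gamma(u)-u$ vanishes at $u=p$, and $|\gamma(u)-u|\le c|u|$ with $c<1$ independent of $\gamma$. So the terms of the transport series from $u$ to $\gamma(u)$ are holomorphic on $P$. They tend to zero on the boundary of $P$, by \eqref{unif}. This defines an action of $\Gamma$ on the pullback of $M$ to the $\pi$-line.

On $S'$ we have $|\varphi(u)-u^p|\le|pu|<|u|^p$. So transport identifies $\varphi^*M$ with $\sigma^*M$, and $F$ becomes a $\Gamma$-equivariant Frobenius. Gluing the pullbacks by all $\varphi^n$ gives $D(M)$.

\begin{prop}\label{descent}
If $T$ is solvable, then $D(T)=D(M)$ for a solvable $(\varphi,\nabla)$-module $M$. It extends to $|p|^p<|u|<|p|^{1/p}$, solvable at every radius, and $F$ extends to $\omega<|u|<|p|^{1/p}$.
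\end{prop}

\begin{proof}
Suppose that $D=D(T)$ is defined on $Y_r$, with invariant frames on $\mathbb D_\rho$ for all $\rho\ge r$, and that $r>\rho_0$. We extend it to $Y_{r^p}$.

Let $\eta\in\mu_p$. Since $|\eta-1|<r$, transport from $q$ to $\eta q$ converges outside the discs $\mathbb B=\{|q-\zeta|<|\zeta-1|\}$ with $\zeta\in\mu_{p^\infty}$. Fix such a disc, and let $\zeta$ have order $p^n$. Choose $\gamma\equiv1\pmod{p^{n-1}}$ with $\zeta^\gamma=\eta\zeta$. It lies in $\Gamma_1$ because $r>\rho_0$.

The function $q^\gamma-\eta q$ vanishes at every root of unity in $\mathbb B$, and it is smaller than $|\pi|$. So the transport series from $q^\gamma$ to $\eta q$ has holomorphic terms on $\mathbb B$. By the maximum principle it converges on the circle $|\pi|=|\zeta-1|$ with only the other such discs removed. Its composite with the action of $\gamma$ agrees with transport from $q$ to $\eta q$, since both preserve the invariant frame on the generic disc. Hence transport extends across $\mathbb B$ and defines an action of $\mu_p$ on $D$.

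Now descend along the $\mu_p$-torsor $\varphi:Y_r\to Y_{r^p}$. The action of $\Gamma$ and the invariant frames descend. On $Y_r$ the descended bundle is $D$, because the tautological $\mu_p$-action on $\varphi^*D$ also fixes horizontal frames on generic discs.

Iterating, we extend $D$ to $|\pi|>\rho_0^p$, where $\Delta$ acts freely. Put $M=D^\Delta$. The invariant frames descend to $M$; for $p=2$ this uses $\Delta\subset\Gamma_1$. They show that $M$ is solvable and that $\Gamma$ acts by transport. Transport from $\varphi$ to $\sigma$ gives $F$.
\end{proof}

A number $\beta\in\Zp$ is \emph{non-Liouville} if $|\beta-j|^{1/|j|_\infty}\to1$ as the integer $j$ tends to $\pm\infty$.

\begin{defn}\label{NL}
A solvable lattice has \emph{non-Liouville exponents} if the Christol--Mebkhout exponent of $M$ on $|p|^p<|u|<|p|$ has non-Liouville differences.
\end{defn}

By the $p$-adic Fuchs theorem \cite[Theorem 13.6.1]{Ked}, $M$ then has a frame on this annulus in which $\theta$ acts by a constant matrix $J$. The eigenvalues $\alpha_i$ of $J$ lie in $\Zp$ and have non-Liouville differences. After shearing, no difference is a nonzero integer. The same is then true of $pJ$.

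\subsection{Continuity}

\begin{prop}\label{cont}
Let $M$ be solvable, with $D(M)=D(T)$. For each $(\varphi,\nabla)$-module $M'$ over a finite extension that is close enough to $M$, there is a lattice $T(M')$ with $D(T(M'))=D(M')$, and the following hold.
\begin{enumerate}
\item $T(M)=T$. For each $n$ there is an $\epsilon>0$ such that any two of these modules within $\epsilon$ of each other give lattices that are isomorphic modulo $p^n$.
\item If $M'$ has a horizontal frame over $\OO(P)[1/(u-p)]$, then $T(M')$ is crystalline.
\end{enumerate}
\end{prop}

\begin{proof}
Take an overconvergent basis of the integral $(\varphi,\Gamma)$-module of $T$, with matrices $\Phi$ and $\Psi_\gamma$. For $\rho$ near $1$ we have $|\Phi^{\pm1}|_\rho\le\rho^{-c}$. Let $P_j$, $S_j$, $S'_j$ be the preimages of $P,S,S'$ under $u\circ\varphi^j$, for a fixed large $j$. On $P_j$ the bundles $D(M')$ and $D(M)$ coincide. So $D(M')$ is given by matrices $\Phi'$ on $S'_j$ and $\Psi'_\gamma$ on $P_j$. They depend uniformly continuously on $M'$, uniformly in $\gamma$.

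We look for a change of basis $g=1+h$, where $h$ is divisible by $\pi^N$ and converges on the disc bounded by the outer circle of $P_j$. We require
\[g^{-1}\Phi'\varphi(g)=(1+\varepsilon)\Phi,\]
where $\varepsilon$ involves only the powers $\pi^i$ with $i<N$. At $\Phi'=\Phi$, the linearisation of this condition is $h\mapsto-h+(\Phi\varphi(h)\Phi^{-1})_{\ge N}$. For large $N$ the second term is a contraction. So the implicit function theorem gives $g$ near $1$, uniformly continuous in $\Phi'$. The series $\varepsilon$ extends from $S_j'$ to radius $1$ and is small throughout. We may thus assume that $\Phi'=(1+\varepsilon)\Phi$, which is \'etale.

The relation $\Psi'_\gamma=\Phi'\varphi(\Psi'_\gamma)\gamma(\Phi')^{-1}$ carries estimates from radius $\rho$ to radius $\rho^{1/p}$. At the $i$-th step it loses a factor of at most $\rho^{-2c/p^i}$. The product of these factors converges. So $\Psi'_\gamma$ is bounded and close to $\Psi_\gamma$ up to radius $1$, and the same estimate compares any two modules. The matrices $\Phi',\Psi'_\gamma$ therefore define integral \'etale $(\varphi,\Gamma)$-modules with the required congruences. Fontaine's equivalence gives (1).

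In (2) the frame is fixed by $\Gamma$, and Frobenius has a constant matrix in it. So it extends to a $\Gamma$-invariant frame of $D(M')[1/t]$.
\end{proof}

The same proof works with affinoid coefficients. By Dee's theorem (see \cite[\S2]{KL}), an analytic family of modules through $M$ gives, over a smaller ball, an analytic family of lattices.

\section{Fuchsian connections and solvability}

\subsection{Isotropy}
For a Fuchsian connection $\E$ of rank $d$, put
\[H=\mathbb H^1\big(\End\E\to\End\E\otimes\Omega^1(\Sigma)\big),\qquad H_c=\mathbb H^1\big(\End\E(-\Sigma)\to\End\E\otimes\Omega^1\big).\]
The space $H$ classifies first order deformations of $\E$, and $H_c$ is its Serre dual. Cup product induces a symplectic form on the image $\Hp$ of $H_c\to H$.

Let $h^0$ be the dimension of the space of horizontal endomorphisms. Let $\mathfrak z_z$ be the dimension of the centraliser of the residue at $z$. The first complex has Euler characteristic $-d^2$, so the long exact sequence comparing the two complexes gives
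\begin{equation}\label{par}
\dim\Hp=2h^0+d^2-\mathfrak z_0-\mathfrak z_1-\mathfrak z_\infty.
\end{equation}

\begin{prop}\label{iso}
Let $\E$ be solvable over a discretely valued field $\Omega$, and let $\delta_1,\delta_2$ be bounded $\Qp$-derivations of $\Omega$. Their Kodaira--Spencer classes lie in $\Hp$ and are orthogonal.
\end{prop}

\begin{proof}
Scale the $\delta_i$ to have norm at most $1$, and extend them to functions coefficientwise. For a frame $e$ with connection matrix $A$, let $\kappa_i^e$ be the $\End\E$-valued form with matrix $\delta_iA$. For $e'=eg$, let $h_i$ have matrix $(\delta_ig)g^{-1}$ in the frame $e$. Then $\kappa_i^{e'}=\kappa_i^e+\nabla h_i$. Put
\[\tau(e,e')=\tr\big(h_1\kappa_2^{e'}-h_2\kappa_1^e\big).\]
If $h_i'$ belongs to the pair $(e',e'')$, then
\[\tau(e,e')+\tau(e',e'')-\tau(e,e'')=-d\tr(h_1h_2').\]
So residues of $\tau$ are additive.

Choose a frame $e$ on $\PP^1-\Sigma$. Choose local frames $e_z$ at $z\in\Sigma$ in which the residue is in Jordan form. Its entries lie in $\Zp$, so $\kappa_i^{e_z}$ is holomorphic. These data lift the two classes to $H_c$. Their cup product is, up to sign,
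\[\Pi=\sum_{z\in\Sigma}\Res_z\tau(e,e_z).\]
Fix $0<\epsilon<1$. Call a frame \emph{small} at a point of the tripod if $|A|\le\epsilon$ there, where $|dw/w|=1$. We show that $|\Pi|\le\epsilon$.

\textbf{Step 1.} \emph{If two frames are small on a circle of irrational radius, the residue of $\tau$ along it has norm at most $\epsilon$.}

Here irrational means that no power of the radius lies in $|\Omega^\times|$, so the functions on the circle form a field. The claim is clear if $g$ is diagonal, or if $g$ and $g^{-1}$ are integral, since then $|h_i|\le1$.

In general $dg=gA'-Ag$, so $|dg|\le\epsilon|g|$. Permute the frames so that $|g_{11}|=|g|$. The ratios $g_{i1}/g_{11}$ and $g_{1j}/g_{11}$ are integral, with differentials of norm at most $\epsilon$. Clearing the first row and column therefore keeps both frames small. The remaining block satisfies an equation of the same form. By induction we reach a diagonal matrix.

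\textbf{Step 2.} \emph{Near every point of the tripod there is a small frame.}

The fibre over this point of the retraction to the tripod is a circle $|w|=\rho$, or the affinoid $|x|=|x-1|=1$, where we take $w=x$. By solvability, $\mu_{p^n}$ acts on $\E$ over this fibre by transport. So $\E$ descends along $w\mapsto w^{p^n}$ to a solvable module $\E_n$ over a ring $R$ of the same kind.

Over the completed fraction field of $R$, a cyclic vector gives a frame of $\E_n$ in which $\vartheta$ has an integral matrix \cite[Theorem 6.5.3]{Ked}. Let $\Lambda$ be the lattice it spans. If $R$ is a field, we use this frame. Otherwise the power-bounded subring $R^\circ$ is noetherian, and its quotient by a uniformiser of the norm is a principal ideal domain. The reduction of $\E_n\cap\Lambda$ is torsion free, hence free. So $\Lambda$ has a basis that is a frame of $\E_n$ over $R$.

The pullback of this frame has $|A|\le|p^n|$. Take $|p^n|<\epsilon$, and approximate the frame by one defined on a neighbourhood of the fibre.

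\textbf{Step 3.} \emph{On a punctured disc at $z$ there is a frame $e_z'$ that is small at all small radii, with $\Res_z\tau(e_z,e'_z)=0$.}

Let $s_i$ be the exponents. Choose integers $b_i$ with $|b_i-s_i|\le\epsilon$, such that $b_i-b_l=s_i-s_l$ whenever the latter is an integer. A polynomial change of frame congruent to $1$ modulo $w$ puts $\vartheta$ in Levelt normal form to any given order. Apart from the $s_i$, this form has only entries that are multiples of $w^{s_l-s_i}$ in position $(i,l)$. For this change $\tau$ is holomorphic.

Now multiply the frame by $\operatorname{diag}(w^{-b_i})$. The matrix of $\vartheta$ becomes $\operatorname{diag}(s_i-b_i)+N+O(w)$, with $N$ constant and strictly triangular. A diagonal matrix of powers of $p$ makes $N$ small. For these last two changes $h_i=0$.

\textbf{Step 4.} By compactness, cut the tripod at finitely many irrational radii into pieces carrying small frames $e_a$, with the $e'_z$ on the three ends. On each compact piece, the boundary residues of $\tau(e,e_a)$ sum to zero. By additivity, $\Pi$ is a signed sum of the residues of $\tau(e_a,e_{a'})$ along the cuts. Step 1 gives $|\Pi|\le\epsilon$.
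\end{proof}

\subsection{A bound on solvable families}
From now on $d=3$. Write $\theta_0,\theta_\infty$ for the action of $\nabla_{x\,d/dx}$ on the fibres $\E_0,\E_\infty$. Let $\mathcal Z$ be the algebraic stack of triples $(\E,\iota,\mathcal F)$, where
\begin{itemize}
\item $\E$ is a Fuchsian connection of rank three;
\item $\iota:\E_0\to\E_\infty$ is an isomorphism with $\theta_\infty\iota=p\,\iota\,\theta_0$;
\item $\mathcal F$ is a full flag of $\E_1$ that is stable under the residue.
\end{itemize}
Let $Z\to\mathcal Z$ be smooth of relative dimension $g$, with $Z$ connected and affine over $L$.

Every component of $Z$ has dimension at least $g+9$. Indeed, bundles form a smooth stack of dimension $-9$. Over it, connections are locally given by $\chi(\End\E\otimes\Omega^1(\Sigma))=18$ more variables than equations. Each of $\iota$ and $\mathcal F$ adds as many equations as variables.

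\begin{prop}\label{dim}
Let $y$ be a Berkovich point of $Z$ at which $\E$ is solvable. Then the residue field of $\mathcal H(y)$ has transcendence degree at most $g+3$ over $\mathbb F_p$.
\end{prop}

\begin{proof}
Suppose not, and let $W\subset Z$ be the Zariski closure of $y$. Then $\dim W\ge g+4$. The exponents are constant on $W$, since at $y$ they lie in $\Zp$. We work at the generic point of $W$. Let $\varrho$ be the rank of the Kodaira--Spencer map of $\E$, whose image lies in $\Hp$.

For fixed $\E$, the choices of $\iota$ and $\mathcal F$ have dimensions $\mathfrak z_0$ and $(\mathfrak z_1-3)/2$. So the points of $Z$ with a given isomorphism class of $\E$ form a set of dimension $g+\mathfrak z_0+(\mathfrak z_1-3)/2-h^0$. We have $\mathfrak z_\infty=\mathfrak z_0$. Generic smoothness and \eqref{par} give
\begin{equation}\label{count}
\dim W\le g+3+\varrho-\tfrac12\dim\Hp.
\end{equation}

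We claim that $L(W)$ has a valuation, extending a Gauss norm on a transcendence basis, for which $\E$ is solvable.

If $\E$ is geometrically reducible, its constituents have rank at most two. By Lemma \ref{tripod}, any such valuation will do.

If $\E$ is geometrically irreducible, then $h^0=1$. Since each $\mathfrak z_z\ge3$, we get $\dim\Hp\le2$. Then \eqref{count} forces $\dim W=g+4$, so the valuation $y$ itself will do.

The completion $\Omega$ is finite over a completed Gauss field. So it is discretely valued, and the derivations of $L(W)$ extend to bounded derivations. Proposition \ref{iso} gives $\varrho\le\frac12\dim\Hp$. By \eqref{count}, $\dim W\le g+3$, a contradiction.
\end{proof}

\subsection{Trivial monodromy}\label{ints}
Fix $\alpha_1,\alpha_2,\alpha_3,s_1,s_2\in\Zp$, and let $e=\deg\E$ on $Z$. For each $n$, choose integers $a_i\equiv\alpha_i$ and $k_j\equiv s_j\pmod{p^n}$ with
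\[\lfloor a_i/p^n\rfloor=(10p)^i,\qquad\lfloor k_1/p^n\rfloor=0,\qquad\lfloor k_2/p^n\rfloor=2.\]
Put $k_3=(p-1)(a_1+a_2+a_3)-k_1-k_2-e$. By the Fuchs relation, this is the third exponent at $1$ when the others are $k_1,k_2$ and the exponents at $0$ are the $a_i$. All these integers are $O(p^n)$. For large $n$ we have $p^n<k_2-k_1<k_3-k_2$.

Suppose that a $\Qbar$-point of $Z$ has these exponents. Embed its field of definition in $\mathbb C$. The monodromies $T_z$ are then unipotent. If the exponents at $z$ are $e_1<e_2<e_3$, let $V_i^z$ be the space of solutions that are $O(|w_z|^{-e_i})$ up to logarithms. Then $\dim V_i^z=i$ and $(T_z-1)V_i^z\subset V_{i-1}^z$.

\begin{lemma}\label{mono}
Let $n$ be large. If $T_1$ is the identity on $V_2^1$, then the monodromy is trivial.
\end{lemma}

\begin{proof}
An invariant line has \emph{type} $(i,j,l)$ if $V_i^0,V_j^1,V_l^\infty$ are the first steps of the three flags that contain it. For the quotient by an invariant plane, use the first steps not contained in the plane. In both cases the corresponding line bundle has degree $pa_{4-l}-a_i-k_j$.

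By the choice of exponents, this degree is at least $p^n$ for the types
\[j\le2,\ i+l\le4\qquad\text{and}\qquad j=3,\ l=1,\ i\le2,\]
which we call \emph{positive}. It is at most $-p^n$ for all other types. The bundles over $Z$ form a bounded family. So for large $n$, invariant lines are not positive, and quotient lines are positive.

\emph{Suppose $T_1=1$ and $T_0\ne1$.} The last nonzero power of $T_0-1$ has rank one, and it strictly lowers the flags at $0$ and $\infty$. Its image is an invariant line of type $(i,j,l)$. Its coimage is a quotient line of type $(i',j',l')$, with $i<i'$ and $l<l'$. Positivity of the quotient forces $i'=l'=2$. So $i=l=1$ and the line is positive, which is impossible.

\emph{Suppose $T_1\ne1$.} Write $T_1=1+v\otimes\phi$, with $\ker\phi=V_2^1$. The matrices $T_0$ and $T_0T_1$ have the same characteristic polynomial, so $\phi(T_0^kv)=0$ for all $k$. Hence an invariant line exists. Every invariant line has $j\le2$, so it satisfies
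\begin{equation}\label{five}
i+l\ge5.
\end{equation}
In particular $i,l\ge2$, so neither $T_0$ nor $T_\infty$ is regular unipotent. Thus all three $T_z-1$ have rank at most one.

If none of them is zero, they have a common kernel or a common image. A common image would be an invariant line with $i,l\le2$, against \eqref{five}. So in every case the monodromy fixes $V_2^1$ pointwise.

The quotient by $V_2^1$ has $j'=3$, so $l'=1$ and $i'\le2$. Since $l'=1$, the plane $V_2^1$ and the line $V_1^\infty$ span the whole space, and so $T_\infty=1$. Then $T_0\neq1$, and the image of $T_0-1$ is an invariant line with $i<i'\le2$. This contradicts \eqref{five}.
\end{proof}

We have now prepared the converse of Proposition \ref{nec}.

\begin{thm}[Main Theorem]\label{main}
Let $p$ be any prime, and let $T$ be a solvable lattice of rank three with non-Liouville exponents. Then $T$ is a crystalline limit.
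\end{thm}

\section{Proof of the main theorem}

\subsection{Approximating the connection}

\begin{lemma}\label{rouche}
Let $X$ be a closed analytic subspace of the closed unit polydisc over $C$, all of whose components have dimension at least $\nu+k$. Let $\lambda_1,\dots,\lambda_k\in\OO(X)$ have no common zero, and let $z_0\in X(C)$. Then there is a Berkovich point $y$ with $|\lambda_i(y)|\le|\lambda_i(z_0)|$ for all $i$, at which some $\nu+1$ coordinates have algebraically independent residues.
\end{lemma}

\begin{proof}
In $X\times\{|v|\le1\}$ impose the equations $\lambda_i=v\,\lambda_i(z_0)$. Let $Y$ be a reduced irreducible component through $(z_0,1)$. Then $\dim Y\ge\nu+1$, and $v$ is a unit on $Y$. The reduction $\widetilde Y$ is equidimensional of dimension $\dim Y$, and it is finite over $\mathbb A^N\times\mathbb A^1$. Its components correspond to the Shilov points of $Y$.

If $|v|<1$ at some Shilov point, then $\tilde v=0$ on that component. Otherwise $|v^{-1}|\le1$ on $Y$, and $\tilde v$ vanishes nowhere. In both cases we find a component whose image, which is closed, is not a product with $\mathbb A^1$. Its projection to $\mathbb A^N$ therefore has dimension at least $\nu+1$. Take for $y$ the image of its Shilov point.
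\end{proof}

\begin{thm}\label{fuchs}
Let $z_0\in Z(C)$ be solvable, with exponents $\alpha_i$ at $0$, and $s_1,s_2,s_3$ at $1$ in the order given by $\mathcal F$. There are points $z_n\in Z(\Qbar)$ tending to $z_0$ that have trivial monodromy and the exponents chosen in Subsection \ref{ints}.
\end{thm}

\begin{proof}
Embed $Z$ in affine space. Let $X$ be its intersection with an arbitrarily small closed polydisc containing $z_0$, defined over a finite extension of $L$. It suffices to find a suitable point in $X$ for each large $n$.

Put $w=x-1$. For small $X$, the universal bundle on $X\times\{|w|\le1\}$ has a frame adapted to $\mathcal F$. Let $\Theta(w)$ be the matrix of $\vartheta$. It is bounded on $|w|<1$, and $\Theta(0)$ is upper triangular. Denote its diagonal entries by $\mathbf s_i\in\OO(X)$.

\textbf{Part 1. The equations.} Let $\lambda_1,\lambda_2,\lambda_3$ be the coefficients of the polynomial $\det(Y-\theta_0)-\prod(Y-a_i)$. Let $\lambda_4=\mathbf s_1-k_1$ and $\lambda_5=\mathbf s_2-k_2$. All five have norm at most $|p^n|$ at $z_0$. By the Fuchs relation, $\mathbf s_3-k_3$ is an integral linear combination of them.

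Put $K=\operatorname{diag}(k_i)$, $m=k_2-k_1$ and $\Theta^\natural=\Theta+\operatorname{diag}(k_i-\mathbf s_i)$. There is an upper unipotent matrix $U_0$ with $U_0^{-1}\Theta^\natural(0)U_0=K$. Since the $k_i$ are distinct and $O(p^n)$, we have $|U_0^{\pm1}|\le cp^{2n}$.

For $0<j\le m$, the operator $j+\operatorname{ad}K$ is invertible, except for $j=m$, where its kernel is spanned by $E_{12}$. So there is a further change of frame $U\equiv1\pmod w$ that turns $U_0^{-1}\Theta^\natural U_0$ into
\[K+\lambda_6w^mE_{12}\pmod{w^{m+1}}.\]
Here $\lambda_6$ is a polynomial in the coefficients of $\Theta$, so $\lambda_6\in\OO(X)$.

At a common zero of $\lambda_1,\dots,\lambda_6$, the exponents are as required and $T_1$ is the identity on $V_2^1$. By Lemma \ref{mono} the monodromy is trivial. The $\lambda_i$ are defined over a finite extension of $L$. So it suffices to show that they have a common zero for all large $n$.

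\textbf{Part 2. The size of $\lambda_6(z_0)$.} Let $\vartheta$ act through $U_0^{-1}\Theta^\natural U_0$ on vectors modulo $w^{m+1}$, at the point $z_0$. Write $\epsilon_i$ for the standard basis vectors. The vectors $w^jU\epsilon_i$ with $0\le j\le m$ form a basis. They are eigenvectors with eigenvalues $k_i+j$, with one exception:
\[\vartheta(U\epsilon_2)=k_2U\epsilon_2+\lambda_6w^m\epsilon_1.\]
Put $N=k_3+m+1$. The polynomial $\binom YN$ vanishes at all these eigenvalues. Its derivative at $k_2$ is $\pm\big(N\binom{N-1}{k_2}\big)^{-1}$, which has norm at least $1$. Hence
\[\binom{\vartheta}{N}\epsilon_2\equiv\pm\frac{\lambda_6\,w^m}{N\binom{N-1}{k_2}}\,\epsilon_1\pmod{w^{m+1}}.\]
For $R<1$ we obtain
\[|\lambda_6(z_0)|R^m\le cp^{4n}e^{Nf_N(R)},\]
where $f_N$ is computed for $\Theta^\natural(z_0)$. This matrix tends to the solvable matrix $\Theta(z_0)$, so $f_N(R)\to0$ by \eqref{unif}. Also $p^n<m<N=O(p^n)$. Since $R<1$ is arbitrary, we conclude that
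\begin{equation}\label{subexp}
|\lambda_6(z_0)|\le e^{o(m)}.
\end{equation}

\textbf{Part 3. A limit point.} Suppose that for infinitely many $n$ there is no common zero. Rescale the polydisc, and apply Lemma \ref{rouche} with $k=6$ and $\nu=g+3$. We get points $y_n$ with $|\lambda_i(y_n)|\le|\lambda_i(z_0)|$. On a subsequence, the same $g+4$ coordinates have independent residues at every $y_n$. Let $y$ be a cluster point in the compact Berkovich space of $X$. Those coordinates still have independent residues at $y$. By Proposition \ref{dim}, it suffices to show that $y$ is solvable.

The exponents at $y$ are those of $z_0$, because $|\lambda_i(y_n)|\le|p^n|$ for $i\le5$. So the hypothesis of Lemma \ref{tripod} holds with $\beta_0=\beta_\infty=3$.

At the point $1$, consider over $\mathcal H(y_n)$ the matrix
\[\Theta^\sharp_n=\Theta^\natural-\lambda_6\,w^m\,U_0E_{12}U_0^{-1}.\]
By \eqref{subexp}, $\Theta_n^\sharp-\Theta(y_n)$ tends to zero on every disc $|w|\le R<1$. The Levelt normal form of $\Theta^\sharp_n$ has off-diagonal entries only in the third column. Its nilpotent part therefore has square zero, and Lemma \ref{transfer} applies with $\beta=2$.

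Pass to the limit using the continuity of $f$, and then let $R\to1$. We find that the hypothesis of Lemma \ref{tripod} holds at $y$ with $\beta_1=2$. Since $\frac13+\frac13+\frac12>1$, the point $y$ is solvable. This is the required contradiction.
\end{proof}

\subsection{Approximating the Frobenius}

\begin{lemma}\label{divisors}
Let $J\in\Mat_3(C)$ have eigenvalues $\alpha_i\in\Zp$, whose differences are non-Liouville and are not nonzero integers. Let $A_n\to J$ uniformly on a closed disc about $0$. Suppose that $d+A_n\,dw/w$ has a basis of formal Laurent series solutions. Suppose also that $J_n=A_n(0)$ has integer eigenvalues $a_i\equiv\alpha_i\pmod{p^n}$, of size $O(p^n)$ and at least $p^n$ apart.

Then there are $U_n\equiv1\pmod w$ with $wU_n'+A_nU_n=U_nJ_n$, such that $U_n\to1$ on each smaller disc.
\end{lemma}

\begin{proof}
Normalise the radius to $1$, and put $\eta=|A_n-J_n|$, so that $\eta\to0$. We solve for the coefficient $U_{n,j}$ of $w^j$ by inverting $j+\operatorname{ad}J_n$. This operator is singular only when $j$ is one of the differences $\mu=a_l-a_i$. At such $j$ the obstruction vanishes, because the formal monodromy is trivial, and we use the inverse on the image.

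Let $b_j$ be the norm of the inverse. There are at most three singular $j$. They satisfy $j\geq p^n$, so $b_j\le cj^9$ for them. For the other $j$ we have $b_j\le c\prod_\mu|j-\mu|^{-1}$, with nine factors. By induction,
\[|U_{n,j}|\le\eta\,b_j\prod_{0<i<j}\max(1,\eta b_i).\]

Fix $\mu$, and let $\beta$ be the corresponding difference of the $\alpha_i$. Let $i>0$ with $i\ne\mu$. If $|i-\beta|>|p^n|$, then $|i-\mu|=|i-\beta|$. Otherwise
\[|i-\mu|^{-1}\le i+cp^n\le i+c\,|i-\beta|^{-1}.\]
In both cases $\log|i-\mu|^{-1}=o(i)$, uniformly in $n$. In particular $b_j\le e^{o(j)}$.

At most $j/p^h+1$ of the integers $0<i<j$ are congruent to $\mu$ modulo $p^h$. Put $\eta'=(c\eta)^{1/9}$, and sum over the $h$ with $p^{-h}<\eta'$ that occur. This gives
\[\sum_{0<i<j,\ i\neq\mu}\max\Big(0,\log\frac{\eta'}{|i-\mu|}\Big)\le c\,\eta'j+o(j).\]
So $|U_{n,j}|\le\eta\,e^{c\eta'j+o(j)}$, uniformly in $n$. The lemma follows.
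\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be given by Proposition \ref{descent}, and put $x=u/p$. On the annulus $|p|^p<|u|<|p|$, choose a frame $v$ in which $\theta$ acts by the constant matrix $J$. On a neighbourhood of $S'$, the frame $v'=F(\sigma^*v)$ has matrix $pJ$.

Use $v$ and $v'$ to extend $M$ across the discs at $0$ and $\infty$. By GAGA we obtain a solvable Fuchsian connection $\E$. Define $\iota$ by $v(0)\mapsto v'(\infty)$, and choose a stable flag $\mathcal F$. This is a point of $\mathcal Z$, which we lift to a point $z_0$ of some chart $Z$.

Theorem \ref{fuchs} gives points $z_n\to z_0$ with trivial monodromy. Near $z_0$, trivialise the universal bundle over $P$ and over slightly enlarged discs at $0$ and $\infty$. Choose the last two trivialisations to specialise to $v$ and $v'$.

Apply Lemma \ref{divisors} on both discs. At $0$ it gives frames $v_n\to v$ in which $\theta$ has a constant matrix $J_n$. At $\infty$ it gives similar frames, which we multiply by constant matrices so that $v'_n(\infty)=\iota_n(v_n(0))$. Then $v_n'\to v'$, and $\theta$ has matrix $pJ_n$ in the frame $v_n'$. Hence $F_n(\sigma^*v_n)=v'_n$ defines a horizontal isomorphism, and $F_n\to F$.

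We obtain $(\varphi,\nabla)$-modules $M_n\to M$. The connection of $M_n$ is defined over a finite extension and has a rational horizontal frame. In that frame $F_n$ is constant, so we may take it to be defined over a finite extension too. By Proposition \ref{cont}, the lattices $T(M_n)$ are crystalline, and they are congruent to $T$ modulo arbitrarily high powers of $p$.
\end{proof}

Together with Proposition \ref{nec}, this proves Theorem A. Note that the construction of the $M_n$ also works when $M$ has coefficients in $C$.

\begin{rem}\label{higher}
Rank three is used twice: in Lemma \ref{mono}, and in the bound $\dim\Hp\le2$. That bound forces the limit point $y$ to be an Abhyankar point, which carries bounded derivations. In higher rank $\mathcal H(y)$ could be perfectoid, and Proposition \ref{iso} would then say nothing. The next subsection shows that perfectoid families of solvable connections do occur.
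\end{rem}

\subsection{A perfectoid family}

\begin{proof}[Proof of Theorem B]
Let $E$ be the elliptic curve $y^3=x(x-1)$ over $\Zp$. It is supersingular, since $p\equiv2\pmod3$. The universal extension $E^\natural$ classifies line bundles with connection on $E$. The exponential identifies a small ball $B\subset H^1_{\mathrm{dR}}(E)\otimes C$ with a subgroup of $E^\natural$. Let $\LL_b$ be the corresponding connection, and let $M_b$ be the restriction of $x_*\LL_b$ to $P$. The exponents of $x_*\LL_b$ are $0,\frac13,\frac23$ at each point of $\Sigma$.

We have $M_0=\OO\oplus\OO y\oplus\OO y^2$. Near $S'$, the function $\sigma(x(x-1))/(x(x-1))$ is a constant times $x^{p-2}$ times a $1$-unit. So it is a constant times a cube. This gives a Frobenius on each summand, and after scaling it by a constant each summand is \'etale. Thus $D(M_0)=D(T_0)$ for a sum of characters $T_0$.

For small $B$, the bundle $\LL_b$ has horizontal generators, analytic in $b$, over slightly enlarged discs at $0$ and $\infty$. They identify $M_b$ with $M_0$ near $S$ and $S'$, and so give a Frobenius on $M_b$. By Proposition \ref{cont} and the remark after it, we get an analytic family $T_b$ over a smaller ball.

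\emph{$T_b$ is a crystalline limit if and only if $\LL_b$ is solvable.} If $\LL_b$ is solvable, so is $M_b$. The proof of Theorem \ref{main} gives modules $M_n\to M_b$ with crystalline lattices. Compare them with $M_{b_n}$ for algebraic $b_n\to b$, using Proposition \ref{cont}(1). This shows that $T_b$ is a crystalline limit.

Conversely, suppose that $T_b$ is a crystalline limit. By Proposition \ref{nec}, some pullback of $M_b$ by $u\circ\varphi^j$ has horizontal frames on generic discs. They descend one step at a time. Indeed, at each step $f$ is small, so the solutions below converge on a subdisc whose preimage is connected. Hence $M_b$, and so $\LL_b$, is solvable at the Gauss point.

\emph{The solvable $\LL_b$.} Let $\widetilde E=\varprojlim_p\widehat E(\OO_C)$, the group of $C$-points of a perfectoid disc \cite[Proposition 3.1.3]{SW}. Define
\[s:\widetilde E\to E^\natural(\OO_C),\qquad s\big((x_n)\big)=\lim p^n\tilde x_n,\]
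where $\tilde x_n$ is any lift of $x_n$. The kernel of $s$ lies in the Tate module. There $s$ is the Hodge--Tate map, which is injective because $V_p(E)$ is irreducible. So $s$ is injective.

A connection in the image of $s$ is a $p^n$-th power of an integral connection for every $n$. It therefore has generators with $|A|\le|p^n|$, and so it is solvable.

Conversely, a solvable rank one connection is integral. The group $E[p]$ lies in the formal group, so it acts on the connection by transport. The connection thus descends along $[p]$ to a solvable one. Since $[p]^*\LL\simeq\LL^{\otimes p}$, iteration shows that a solvable $\LL_b$ lies in the image of $s$.

Hence $\mathcal K=s^{-1}(\exp B)$, an open subgroup of $\widetilde E$. The linear form $H^1_{\mathrm{dR}}(E)\to H^1(E,\OO)$ sends $(x_n)$ to $\log x_0$. Its image is a neighbourhood of $0$, and its fibres are cosets of an open subgroup of the Tate module.

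Finally, let $b\in\mathcal K$ be algebraic. Since $s$ is injective and Galois equivariant, all the $x_n$ are defined over one finite extension $L$. The group $\widehat E(\OO_L)$ is a finitely generated $\Zp$-module, so it has no nonzero infinitely divisible element. Hence $b=0$.
\end{proof}

\end{document}
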